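# Interface pinning in a binary fluid model: a short proof without travelling waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benzi, Bertsch and Deangelis proved that the interfaces in a phase-field model for glassy binary fluids become immobile as a parameter $\varepsilon$ tends to $0$. They also found an asymptotic formula, of order $1/|\log\varepsilon|$, for an averaged interface velocity. We give a short, self-contained proof of all three of their main theorems. Their travelling waves and auxiliary boundary value problems are replaced by a two-point maximum principle and one integration by parts.

## 1. Statements and previous work

Let $Q=(a,b)\times(0,T]$. For $\varepsilon>0$ let $\Phi_\varepsilon$ be the inverse of $U_\varepsilon(\phi)=2\int_0^\phi\sqrt{\varepsilon+s^2}\,ds$, and put
$$
D_\varepsilon=\varepsilon+\Phi_\varepsilon^2,\qquad g_\varepsilon=\frac{\Phi_\varepsilon(1-\Phi_\varepsilon^2)}{\sqrt{\varepsilon+\Phi_\varepsilon^2}},\qquad c_\varepsilon=U_\varepsilon(1).
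$$
The model studied in [BBD] is the uniformly parabolic problem
$$
u_t=D_\varepsilon(u)\big(u_{xx}+g_\varepsilon(u)\big)\ \text{ in }Q,\qquad u(a,t)=-c_\varepsilon,\quad u(b,t)=c_\varepsilon,\quad u(\cdot,0)=u_{0\varepsilon}. \tag{1}
$$
We denote its solution by $u_\varepsilon\in C(\overline Q)\cap C^{2,1}(Q)$. The data $u_{0\varepsilon}$ are smooth, satisfy the boundary conditions, and converge uniformly to $u_0\in C([a,b])$ as $\varepsilon\to0$. We assume that $u_0$ has finitely many zeros $x_1<\dots<x_k$ and changes sign at each of them.

The limit problem is
$$
u_t=|u|u_{xx}+u(1-|u|),\qquad u(a,t)=-1,\quad u(b,t)=1,\quad u(\cdot,0)=u_0. \tag{2}
$$
Put $\mathcal N=\{x_1,\dots,x_k\}\times[0,T]$. As in [BBD], a *classical solution* of (2) is a function $u\in C(\overline Q)\cap C^{2,1}(Q\setminus\mathcal N)$ that vanishes exactly on $\mathcal N$, solves the equation in $Q\setminus\mathcal N$, and takes the initial and boundary values.

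**Theorem 1 (convergence and pinning).** *Problem (2) has a unique classical solution $u$. As $\varepsilon\to0$, $u_\varepsilon\to u$ uniformly on $\overline Q$ and in $C^{2,1}_{\rm loc}(Q\setminus\mathcal N)$, and*
$$
\sup\big\{\operatorname{dist}((x,t),\mathcal N):\ u_\varepsilon(x,t)=0\big\}\to0 .
$$

**Theorem 2 (one-sided slopes).**

*(i) For each $t_0\in(0,T)$, $u_x$ is bounded on $(Q\setminus\mathcal N)\cap\{t\ge t_0\}$. The limits $u_x(x_i^\pm,t)$ exist and are finite for all $t\in(0,T]$.*

*(ii) There are $\tau_i^\pm\in[0,\infty]$, independent of $T$, such that $u_x(x_i^\pm,t)$ is zero for $0<t<\tau_i^\pm$ and nonzero for $t>\tau_i^\pm$. The function $t\mapsto u_x(x_i^\pm,t)$ is continuous on $(0,T]\setminus\{\tau_i^\pm\}$.*

**Theorem 3 (velocity law).** *Suppose that the $u_{0\varepsilon}$ are nondecreasing, so that $k=1$. Then $u_{\varepsilon x}>0$ in $Q$. Define the level curves $X_\varepsilon$ by $u_\varepsilon(X_\varepsilon(s,t),t)=s$, and their averaged velocity by*
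$$
V_\varepsilon(\delta,t)=\Big(\int_{-\delta}^{\delta}\frac{ds}{D_\varepsilon(s)}\Big)^{-1}\int_{-\delta}^{\delta}\frac{X_{\varepsilon t}(s,t)}{D_\varepsilon(s)}\,ds .
$$
*There are $0<\delta_\varepsilon\to0$ such that, for every $t\in(0,T]$,*
$$
2\log\varepsilon\cdot V_\varepsilon(\delta_\varepsilon,t)\ \longrightarrow\ J(t):=u_x(x_1^+,t)-u_x(x_1^-,t)\qquad\text{as }\varepsilon\to0. \tag{3}
$$

These are Theorems 3.1–3.3 of [BBD], together with the existence and uniqueness statement of Theorem 2.1 there (we use the numbering of the arXiv version). Our hypotheses are slightly weaker: $u_{0\varepsilon}$ need not have the same zeros as $u_0$, and the monotonicity in Theorem 3 need not be strict.

In [BBD] the velocity law is printed as $V_\varepsilon=\frac{J(t)}{2\log\varepsilon}(1+o(1))$ for $t\in[0,T]$. The statement proved in §7 of that paper is exactly (3) for $t\in(0,T]$. It is equivalent to the printed formula when $J(t)\neq0$, and it is the sense in which that formula is proved when $J(t)=0$. At $t=0$ the jump $J$ is in general undefined, because $u_0$ is only continuous. We do not address the conjecture of [BBD] on the unaveraged velocity.

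### Previous work

Nonnegative solutions of equations like $u_t=uu_{xx}$ were studied by Ughi [U], Dal Passo and Luckhaus [DL], and Bertsch, Dal Passo and Ughi [BDU]. They showed that supports do not expand and that weak solutions need not be unique. For the sign-changing problem above, the only proof I know is that of [BBD]. It has five stages.

1. The solution of (2) is constructed by a second approximation scheme (§8).
2. A two-parameter family of travelling waves is obtained from a singular shooting problem (§4).
3. The waves are glued into moving subsolutions. Then $u_\varepsilon$ is trapped between the solutions of two further families of Dirichlet problems, which are bounded below by approximate steady states, and a diagonal limit is taken (§5).
4. Theorem 2 is proved by differentiating the scheme of stage 1 and by lifting the equation to a radial problem in $\mathbb R^4$ (§6).
5. Theorem 3 is derived from the equations for the inverse functions of $u_\varepsilon$ and $u$ (§7).

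### What is new

The contribution is the proof, which removes stages 1–3 entirely. We show directly that the $u_\varepsilon$ are equicontinuous. We then read (1) as a conservation law whose density jumps by about $2|\log\varepsilon|$ across $u=0$, while the flux stays bounded in the sense of distributions. So no limit of the $u_\varepsilon$ can change sign in time at any point. The solution of (2) is obtained as this limit, and no auxiliary differential equation has to be solved.

One comparison lemma gives both uniqueness and Theorem 2(i). Theorem 3 follows by integrating (1) between two level curves. This is the identity of [BBD, §7], but written in the variable $x$ it needs no equation for $X_\varepsilon$ and no inverse of $u$. Theorem 2(ii) is not needed for the other results, and we prove it last with an explicit barrier.

The individual devices are classical. The two-point maximum principle and the passage from continuity in space to continuity in time go back to Kruzhkov [K1, K2]; see also [AC]. The conservation form is modelled on the enthalpy formulation of the Stefan problem. The comparison lemma combines Kato's inequality [Ka] with the logarithmic form of (2), which is also used in [BBD]. The scaling argument in §4 is that of Bénilan and Crandall [BC].

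### Standard facts used

We use the solvability of (1) for every $T$, the weak and strong maximum principles for linear equations, and the following form of the local Hölder and Schauder estimates [LSU, Chapters III–V]. All of these are also used in [BBD].

**(R)** Let $R=(\alpha,\beta)\times(t_1,t_2]$, and let $v\in C(\overline R)\cap C^{2,1}(R)$ solve $v_t=D(v)(v_{xx}+g(v))$. Suppose that $v$ takes values in a compact interval $Y$ on which $D$ and $g$ are smooth and $D>0$. Then $v$ is smooth in $R$. On each compact subset of $R$, the functions $v,v_x,v_{xx},v_t$ satisfy Hölder bounds that depend only on that subset, $R$, $Y$, $\min_YD$ and the $C^2(Y)$ norms of $D$ and $g$. If $v$ is constant on a lateral side of $R$, the bounds hold up to that side, away from $t=t_1$.

## 2. Two tools

### The conservation law

Since $|U_\varepsilon(\phi)|\ge\phi^2$, we have $\Phi_\varepsilon(s)^2\le|s|$. Hence
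$$
0<D_\varepsilon(s)\le\varepsilon+|s|,\qquad |g_\varepsilon(s)|\le\max(1,|s|). \tag{4}
$$
Away from $\phi=0$, $U_\varepsilon(\phi)\to\phi|\phi|$ locally uniformly with all derivatives. Therefore
$$
D_\varepsilon(s)\to|s|,\qquad g_\varepsilon(s)\to\operatorname{sgn}s-s\qquad\text{in }C^2_{\rm loc}(\mathbb R\setminus\{0\}). \tag{5}
$$

Let $M=\|u_0\|_\infty+1$. We consider only $\varepsilon<1$ so small that $|u_{0\varepsilon}|<M$. Then $M>c_\varepsilon$, so $g_\varepsilon(M)<0<g_\varepsilon(-M)$. At a first point where $u_\varepsilon=M$, equation (1) would give $u_{\varepsilon t}<0$, which is impossible. The same reasoning applies to $-M$. Thus
$$
|u_\varepsilon|\le M,\qquad |g_\varepsilon(u_\varepsilon)|\le M .
$$

Put $A_\varepsilon(s)=\int_0^s dr/D_\varepsilon(r)$, an odd increasing function. The substitution $r=U_\varepsilon(\phi)$ gives, for fixed $\delta>0$,
$$
A_\varepsilon(\delta)=2\operatorname{arsinh}\frac{\Phi_\varepsilon(\delta)}{\sqrt\varepsilon}=|\log\varepsilon|+O(1)\qquad\text{as }\varepsilon\to0. \tag{6}
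$$
Equation (1) says that $\partial_tA_\varepsilon(u_\varepsilon)=u_{\varepsilon xx}+g_\varepsilon(u_\varepsilon)$. Multiply by $\psi\in C_c^\infty(a,b)$, move both $x$-derivatives onto $\psi$, and integrate in time. For $t,t'\in[0,T]$ we obtain
$$
\Big|\int_a^b\big[A_\varepsilon(u_\varepsilon(x,t))-A_\varepsilon(u_\varepsilon(x,t'))\big]\psi(x)\,dx\Big|\le C_\psi|t-t'|, \tag{7}
$$
where $C_\psi=M\int(|\psi''|+|\psi|)\,dx$ does not depend on $\varepsilon$.

### Comparison for the limit equation

The equations in (1) and (2) are invariant under $u\mapsto-u$. When we work on a single component $I$ of $(a,b)\setminus\{x_1,\dots,x_k\}$, we may therefore assume that $u_0>0$ on $I$. Where $u>0$, equation (2) reads $(\log u)_t=u_{xx}+1-u$.

**Lemma.** *Let $u,v\in C(\overline I\times[0,T])\cap C^{2,1}(I\times(0,T])$ be positive on $I\times[0,T]$, and suppose that*
$$
(\log u)_t=u_{xx}+1-u,\qquad(\log v)_t\ge v_{xx}+1-v .
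$$
*If $u\le v$ at $t=0$ and on $\partial I\times[0,T]$, then $u\le v$ everywhere.*

*Proof.* The functions $w=u-v$ and $\ell=\log u-\log v$ have the same sign, and $\ell_t\le w_{xx}$ where $w>0$. For $0\le\psi\in C_c^\infty(I)$, the function $t\mapsto\int\ell_+\psi\,dx$ is continuous, vanishes at $t=0$, and is locally Lipschitz for $t>0$. For almost every $t$,
$$
\frac{d}{dt}\int \ell_+\psi\,dx\le\int_{\{w>0\}}w_{xx}\psi\,dx\le\int w_+\psi''\,dx .
$$
The last step is Kato's inequality. It follows from $j'(w)w_{xx}\le (j(w))_{xx}$, applied to smooth convex approximations $j$ of the positive part.

Integrating in time, we see that $W(x)=\int_0^Tw_+(x,t)\,dt$ satisfies $\int W\psi''\,dx\ge0$. So $W$ is convex. It is also nonnegative, continuous on $\overline I$, and zero on $\partial I$. Hence $W\equiv0$. ∎

## 3. Proof of Theorem 1

Uniqueness follows from the Lemma, applied on each component $I$. Now fix any sequence $\varepsilon\to0$.

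**Step 1. The $u_\varepsilon$ are equicontinuous.** Let $\sigma>0$ and $\omega(r)=\sigma+Kr-Mr^2$. The data $u_{0\varepsilon}$ are bounded and equicontinuous. So we can choose $K>0$, independent of $\varepsilon$, such that
$$
u_\varepsilon(x,t)-u_\varepsilon(y,t)<\omega(|x-y|)\qquad\text{for all }x,y\in[a,b] \tag{8}
$$
holds at $t=0$. We claim that (8) holds for all $t$.

Otherwise, equality occurs for a first time $t>0$ at some $x\ne y$, and then $u_{\varepsilon t}(x,t)\ge u_{\varepsilon t}(y,t)$. On the other hand:

- if $x$ is interior, then $u_{\varepsilon xx}(x,t)\le\omega''=-2M$, so $u_{\varepsilon t}(x,t)<0$ by (1);
- if $y$ is interior, then $u_{\varepsilon xx}(y,t)\ge2M$, so $u_{\varepsilon t}(y,t)>0$;
- at an endpoint, $u_{\varepsilon t}=0$.

Hence $x$ and $y$ are both endpoints. But the values there have not changed since $t=0$, so equality is impossible. This proves (8), which gives equicontinuity in $x$.

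By (8), $u_\varepsilon(\cdot,t)$ oscillates by less than $2\sigma$ on intervals of length $r=\min(\sigma/K,b-a)$. Suppose that $|u_\varepsilon(y,t)-u_\varepsilon(y,t')|\ge5\sigma$. Then $u_\varepsilon(\cdot,t)-u_\varepsilon(\cdot,t')$ has constant sign and modulus at least $\sigma$ on an interval of length $r$. Apply (7) to a translate $\psi$, supported in that interval, of a fixed nonnegative bump function. Since $A_\varepsilon'\ge1/(1+M)$ on $[-M,M]$, we get
$$
\sigma\int\psi\,dx\le(1+M)\,C_\psi\,|t-t'| .
$$
So $|t-t'|$ is bounded below independently of $\varepsilon$ and $y$. This is equicontinuity in $t$.

By the Arzelà–Ascoli theorem, a subsequence converges uniformly to some $u\in C(\overline Q)$. It takes the initial and boundary values in (2).

**Step 2. The sign cannot flip.** Suppose that $u_0(y)>0>u(y,t)$ at some point. Then there are $\delta>0$ and an interval around $y$ on which $u_{0\varepsilon}\ge\delta$ and $u_\varepsilon(\cdot,t)\le0$ for all small $\varepsilon$. For a nonnegative bump function $\psi$ supported in that interval, (7) gives
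$$
A_\varepsilon(\delta)\int\psi\,dx\le C_\psi T .
$$
This contradicts (6). The case of opposite signs is the same, so $u_0(x)u(x,t)\ge0$ on $\overline Q$. Since $u_0$ changes sign at each $x_i$ and $u$ is continuous, $u=0$ on $\mathcal N$.

**Step 3. There are no other zeros.** Let $u_0>0$ on the component $I$, and take $\psi\in C_c^\infty(I)$ with $0\le\psi\le u_0$. Fix $\Lambda>\|\psi''\|_\infty+M$ and set
$$
v=u_\varepsilon+2\|u_\varepsilon-u\|_\infty+\varepsilon,\qquad w=e^{-\Lambda t}\psi(x).
$$
On $\overline I\times[0,T]$ we have $u\ge0$ by Step 2. Hence, by (4),
$$
v\ge|u_\varepsilon|+\varepsilon\ge D_\varepsilon(u_\varepsilon)>0 .
$$
Also $v>w$ at $t=0$ and on $\partial I$. At a first point where $v=w$ we would have $v_t\le w_t$ and $v_{xx}\ge w_{xx}$, and therefore
$$
-\Lambda v=w_t\ge v_t=D_\varepsilon(u_\varepsilon)\big(v_{xx}+g_\varepsilon(u_\varepsilon)\big)\ge-\big(\|\psi''\|_\infty+M\big)v .
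$$
This contradicts the choice of $\Lambda$. So $v>w$, and in the limit $u\ge e^{-\Lambda t}\psi$. Since $\psi$ can be chosen positive at any given point of $I$, we have $u>0$ on $I\times[0,T]$. Thus $u$ vanishes exactly on $\mathcal N$.

**Step 4. Conclusion.** Outside any neighbourhood of $\mathcal N$, $|u|$ has a positive lower bound, and hence so does $|u_\varepsilon|$, uniformly for small $\varepsilon$. By (5) and (R), the subsequence converges in $C^{2,1}_{\rm loc}(Q\setminus\mathcal N)$, and $u$ is a classical solution of (2). By uniqueness, the whole family $u_\varepsilon$ converges. The same lower bound then shows that the zeros of $u_\varepsilon$ approach $\mathcal N$ uniformly. ∎

Since $T$ is arbitrary, uniqueness also shows that $u$ is defined for all $t\ge0$ and does not depend on $T$.

## 4. Proof of Theorem 2(i)

Let $u_0>0$ on the component $I=(\alpha,\beta)$. For $\lambda>1$, the function $v(x,t)=\lambda u(x,\lambda t)$ satisfies
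$$
(\log v)_t=v_{xx}+\lambda-v .
$$
At $t=0$ and on $\partial I$ we have $v=\lambda u\ge u$. The Lemma gives $u(x,t)\le\lambda u(x,\lambda t)$. In other words,
$$
t\mapsto t\,u(x,t)\quad\text{is nondecreasing for }x\in I. \tag{9}
$$
Hence $u_t/u\ge-1/t$, and for $t\ge t_0$,
$$
u_{xx}=\frac{u_t}{u}-1+u\ge-C_0,\qquad C_0=1+\frac1{t_0}.
$$
So $u_x+C_0x$ is nondecreasing on $I$. It follows that $u_x$ has limits, possibly infinite, at both ends of $I$, and that
$$
u_x(\alpha^+,t)-C_0|I|\le u_x(x,t)\le u_x(\beta^-,t)+C_0|I| .
$$
If $\alpha$ is a zero of $u_0$, then $u_x(\alpha^+,t)\ge0$, because $u>0$ on $I$. Likewise $u_x(\beta^-,t)\le0$ if $\beta$ is a zero. Near the outer endpoints $a$ and $b$ the equation is nondegenerate, and $u_x$ is bounded for $t_0\le t\le T$ by (R). Hence $u_x$ is bounded on $I\times[t_0,T]$, and its one-sided limits are finite. ∎

## 5. Proof of Theorem 3

**Monotonicity.** Let $f=D_\varepsilon g_\varepsilon$, and let $\Lambda$ exceed its Lipschitz constant on $[-M,M]$. At $x=a$ and $x=b$ we have $u_{\varepsilon t}=0=f(u_\varepsilon)$.

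Suppose that $e^{-\Lambda t}\big(u_\varepsilon(x,t)-u_\varepsilon(y,t)\big)$ has a positive maximum over $a\le x\le y\le b$, $0\le t\le T$. At the maximum, $t>0$ and $x<y$. The point $x$ is either $a$ or an interior local maximum of $u_\varepsilon(\cdot,t)$, so $u_{\varepsilon t}\le f(u_\varepsilon)$ there. Similarly $u_{\varepsilon t}\ge f(u_\varepsilon)$ at $y$. Thus
$$
\Lambda\big(u_\varepsilon(x,t)-u_\varepsilon(y,t)\big)\le u_{\varepsilon t}(x,t)-u_{\varepsilon t}(y,t)\le f(u_\varepsilon(x,t))-f(u_\varepsilon(y,t)),
$$
contrary to the choice of $\Lambda$. So $u_{\varepsilon x}\ge0$.

Differentiating (1) gives a linear parabolic equation for $u_{\varepsilon x}$. If $u_{\varepsilon x}$ vanished at a point $(x,t)\in Q$, the strong maximum principle would make $u_\varepsilon(\cdot,t)$ constant, contrary to the boundary conditions. Hence $u_{\varepsilon x}>0$ in $Q$.

**An exact identity.** Let $0<\delta\le\frac12$ and $t\in(0,T]$, and put $y_\pm=X_\varepsilon(\pm\delta,t)$. We have $X_{\varepsilon t}=-u_{\varepsilon t}/u_{\varepsilon x}$. The substitution $s=u_\varepsilon(x,t)$ and equation (1) give
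$$
-2A_\varepsilon(\delta)V_\varepsilon(\delta,t)=\int_{y_-}^{y_+}\frac{u_{\varepsilon t}}{D_\varepsilon(u_\varepsilon)}\,dx
=u_{\varepsilon x}(y_+,t)-u_{\varepsilon x}(y_-,t)+\int_{y_-}^{y_+}g_\varepsilon(u_\varepsilon)\,dx. \tag{10}
$$

**Choice of $\delta_\varepsilon$.** The set
$$
E_\delta=\big\{(x,t)\in\overline Q:\ t\ge\delta,\ \ \delta/2\le|u(x,t)|\le3/4\big\}
$$
is a compact subset of $Q\setminus\mathcal N$. By Theorem 1 and (6), for fixed $\delta$ and all small $\varepsilon$,
$$
\|u_\varepsilon-u\|_\infty\le\frac\delta2,\qquad|u_{\varepsilon x}-u_x|\le\delta\ \text{ on }E_\delta,\qquad\Big|\frac{A_\varepsilon(\delta)}{|\log\varepsilon|}-1\Big|\le\delta. \tag{11}
$$
Choose a strictly decreasing sequence $\varepsilon_n\to0$, $n\ge2$, such that (11) holds for $\delta=1/n$ and all $\varepsilon\le\varepsilon_n$. Set $\delta_\varepsilon=1/n$ for $\varepsilon_{n+1}<\varepsilon\le\varepsilon_n$. Then $\delta_\varepsilon\to0$, and (11) holds with $\delta=\delta_\varepsilon$.

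**The limit.** Fix $t\in(0,T]$ and take $\delta=\delta_\varepsilon$ in (10). By (11),
$$
\delta_\varepsilon/2\le\pm u(y_\pm,t)\le3\delta_\varepsilon/2 .
$$
Since $u(\cdot,t)$ is continuous and has the sign of $x-x_1$, it follows that $y_-<x_1<y_+$ and $y_\pm\to x_1$. Moreover $(y_\pm,t)\in E_{\delta_\varepsilon}$ as soon as $\delta_\varepsilon\le t$. By (11) and Theorem 2(i),
$$
u_{\varepsilon x}(y_\pm,t)\to u_x(x_1^\pm,t).
$$
The last integral in (10) is at most $M(y_+-y_-)$ in modulus, so it tends to $0$. Thus the right side of (10) tends to $J(t)$. Since $-A_\varepsilon(\delta_\varepsilon)/\log\varepsilon\to1$ by (11), this proves (3). ∎

## 6. Proof of Theorem 2(ii)

By the symmetries $u\mapsto-u$ and $x\mapsto-x$, it suffices to treat the right-hand slope at a zero $x_i$ with $u>0$ to its right. Translate so that $x_i=0$. Put
$$
t=e^s,\qquad v(x,s)=t\,u(x,t),\qquad p(s)=v_x(0^+,s)=\lim_{x\downarrow0}\frac{v(x,s)}{x}\ge0 .
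$$
By (9), $v$ and $p$ are nondecreasing in $s$. This gives the existence of $\tau_i^+$. It does not depend on $T$, because $u$ does not. Continuity for $t<\tau_i^+$ is trivial.

Fix a time greater than $\tau_i^+$, and shift $s$ so that this time is $s=0$. Choose $r_0>0$ so small that $p(-r_0)>0$ and $v>0$ for $0<x\le r_0$. On $(0,r_0]\times[-r_0,r_0]$, equation (2) becomes
$$
0\le(\log v)_s=v_{xx}+h,\qquad h=1+t-v,\qquad |h|\le H, \tag{12}
$$
for some constant $H$.

**Right continuity.** By (12), $v(x,s)\ge p(s)x-Hx^2/2$. Let $s\downarrow0$, divide by $x$, and let $x\downarrow0$. This gives $p(0)\ge p(0^+)$, and equality holds by monotonicity.

**Left continuity.** Suppose that $p(0^-)=p(0)-2\gamma$ with $\gamma>0$. We first show that, shortly before $s=0$, the smaller slope persists on an interval of controlled length.

For $0<r\le r_0$ let $z(x)=\int_{-r}^0v(x,s)\,ds$. Then $z(0)=0$. Since $v_x$ is bounded, $z'(0^+)=\int_{-r}^0p\,ds\le r\,p(0^-)$. By (12) and monotonicity,
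$$
z''(x)\le\log\frac{v(x,0)}{v(x,-r_0)}+Hr_0\le C\qquad(0<x\le r_0).
$$
Here $C>0$ is independent of $r$, and it is finite because the quotient tends to $p(0)/p(-r_0)$ as $x\downarrow0$. Hence
$$
r\,v(x,-r)\le z(x)\le r\,p(0^-)\,x+Cx^2 .
$$
Put $N=C/\gamma$ and $r=N\rho$, with $\rho>0$ small. Then
$$
v(x,-r)\le(p(0)-\gamma)\,x\qquad\text{for }0\le x\le\rho. \tag{13}
$$

A barrier now carries part of this deficit up to $s=0$. Let $B=\sup_{0<x\le\rho}v(x,0)/x$. Then $B\ge p(0)$, and $B\to p(0)$ as $\rho\to0$. On $R=[0,\rho]\times[-r,0]$ we have $v\le Bx$ by monotonicity. Define
$$
w=Bx+Hx(\rho-x)-\theta,\qquad \theta=\frac{\gamma\rho}{\pi}\,e^{-\pi^2B(s+r)/\rho}\sin\frac{\pi x}{\rho}.
$$
We have $0\le\theta\le\gamma x$, and $\theta=0$ at $x=0$ and $x=\rho$. Together with (13), this gives $w\ge v$ on the parabolic boundary of $R$. Inside $R$,
$$
v\,(w_{xx}+h)\le v\,\frac{\pi^2}{\rho^2}\,\theta\le\frac{\pi^2B}{\rho}\,\theta=w_s .
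$$
Subtracting $v_s=v(v_{xx}+h)$ gives $(w-v)_s\ge v\,(w-v)_{xx}$. The weak maximum principle, which here needs only $v\ge0$, yields $w\ge v$ in $R$. Comparing slopes at $x=0$, $s=0$, we find
$$
p(0)\le B+H\rho-\gamma e^{-\pi^2BN}.
$$
Letting $\rho\to0$ gives $0\le-\gamma e^{-\pi^2p(0)N}$, a contradiction. ∎
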